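\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\GHA}{\textsc{Graphical House Allocation}}
\newcommand{\UTP}{\textsc{Unary 3-Partition}}
\newcommand{\Envy}{\mathsf{Envy}}
\newcommand{\tw}{\mathsf{treewidth}}
\newcommand{\eps}{\epsilon}

\title{Simple Proofs of Tight Bounds for Graphical House Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\GHA}, $n$ given values are placed on the vertices of a graph, and the goal is to minimize the sum of their absolute differences across the edges. Hosseini, McGregor, Sengupta, Vaish and Viswanathan characterized the approximability of this problem on connected graphs, trees, planar graphs, and the bounded-degree versions of these classes. Their two hardest steps use the polynomial-time construction of Ramanujan graphs and a long case analysis on trees of maximum degree $1000$.

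We give a short proof of the whole characterization that needs neither. All the polynomial lower bounds follow from one inequality. The bounded-degree gadget joins $x$ to $2x$ and $2x+1$ modulo $N$, and is analyzed by counting walks. For bounded-degree trees, we attach binary trees to a path and choose values so that the cut sizes are the digits of the envy. This proves NP-hardness already for maximum degree $3$. The only outside result used in the lower bounds is the hardness of \textsc{3-Partition}.
\end{abstract}

\section{Introduction}

House allocation problems ask for a fair way to give one house to each of $n$ agents. In {\GHA}, introduced by \citet{canon}, the agents agree on the value of every house and sit on the vertices of a graph. Each edge incurs envy equal to the difference between the values at its ends, and the total envy is to be minimized.

When the values are $1,\dots,n$, this is \textsc{Minimum Linear Arrangement}, which is solvable in polynomial time on trees \citep{chung}. Arbitrary values make the problem much harder: on disconnected graphs, it has no finite approximation ratio unless P = NP \citep{canon}. For connected graphs, \citet{tight} determined the best achievable ratio on six graph classes, up to factors of $n^\eps$. The purpose of this paper is to give a simpler proof of their characterization.

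\subsection{Our Contributions}

We prove the following form of the main result of \cite{tight}. Every entry of Table~\ref{table:summary} is at least as strong as the corresponding entry there.

\begin{theorem}\label{thm:main}
For each class of connected graphs in Table~\ref{table:summary}, {\GHA} has polynomial-time algorithms with the ratios in the middle column. For every constant $\eps>0$, it has no polynomial-time algorithm with the ratio in the last column, unless P = NP.
\end{theorem}

\begin{table}[ht]
\centering
\def\arraystretch{1.3}
\begin{tabular}{|l|l|l|}
\hline
\bf Graph Class & \bf Achievable Ratio & \bf NP-Hard Ratio\\
\hline
Connected graphs & $O(n^2)$,\ $O(\tw(G)\,\Delta\log^2 n)$ & $O(n^{2-\eps})$\\
Trees & $O(n)$,\ $O(\Delta\log n)$ & $O(n^{1-\eps})$, even for depth $2$\\
Planar graphs & $O(\sqrt{n\Delta})$ & $O(n^{1-\eps})$\\
Bounded-degree graphs & $O(n)$,\ $O(\tw(G)\log^2 n)$ & $O(n^{1-\eps})$, even for $\Delta\le4$\\
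Bounded-degree planar graphs & $O(\sqrt n)$ & $O(n^{1/2-\eps})$, even for $\Delta\le4$\\
Bounded-degree trees & $O(\log n)$ & $1$ (exact), even for $\Delta\le3$\\
\hline
\end{tabular}
\caption{The characterization; $\Delta$ denotes the maximum degree. The middle column is proved in Proposition~\ref{prop:width} and Theorem~\ref{thm:upper}, and the last column in Theorems~\ref{thm:gap} and~\ref{thm:trees}.}
\label{table:summary}
\end{table}

The upper bounds are routine, and we include them for completeness. The simplifications are in the lower bounds.
\begin{itemize}
\item \emph{One reduction in place of four.} The proofs in \cite{tight} treat stars, cliques, grids and expanders separately, and the last three split into cases according to whether every gadget has a majority value. We look at one value at a time. The cases then disappear, and a single inequality handles every gadget (Lemma~\ref{lem:reduction}).

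\item \emph{No Ramanujan graphs.} For bounded-degree graphs, \cite{tight} relies on Cohen's algorithm for constructing Ramanujan multigraphs \citep{cohen} and on Cheeger's inequality. But expansion $\Omega(1/\log N)$ is enough. Generalized de Bruijn graphs have this expansion for every number $N$ of vertices, by the same short count that handles grids (Lemma~\ref{lem:gadgets}).

\item \emph{No flowers.} For bounded-degree trees, \cite{tight} uses three kinds of recursive ``flower'' gadgets, a parity argument, and a case analysis of where each group of equal values can go. We force the lowest values along a path \emph{two vertices at a time}, so that only a pair of vertices has to be examined (Lemma~\ref{lem:spine}). One count then encodes the triples (Lemma~\ref{lem:legs}). The maximum degree drops from $1000$ to $3$, which is optimal because paths are easy.
\end{itemize}

Apart from the characterization, \cite{tight} studies random graphs and complete binary trees. We have nothing to add on random graphs. For complete binary trees, we shorten their analysis of the in-order allocation and lower its ratio from $3.5$ to $3$.

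Section~\ref{sec:prelims} fixes notation. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two halves of Theorem~\ref{thm:main}, and Section~\ref{sec:complete} treats complete binary trees.

\subsection{Other Related Work}

Our reductions keep the overall plan of \cite{tight}. From that paper we take the star, clique and grid gadgets. We also take the idea of using rapidly shrinking gaps between values to force first a path and then a sequence of triples.

Gadgets that are expensive to cut were used earlier for balanced graph partitioning, by \citet{ar} and by \citet{ff}. \citet{feldmann} gave a general reduction for that problem based on counting minority vertices, and applied it to grids and trees; Lemma~\ref{lem:reduction} is a streamlined analogue of it. Balanced partitioning is NP-hard on trees of maximum degree $5$ \citep{ff}, and even $3$ \citep{afkx}. The latter proof also attaches binary trees to a path, but its objective and its analysis differ from ours. Generalized de Bruijn digraphs are due to Imase and Itoh and to Reddy, Pradhan and Kuhl; see \citet{duhwang}. Bounding cuts by counting routes is a classical technique \citep{leighton,sinclair}. Recently, \citet{ijp} studied {\GHA} with agents who disagree about the values.

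\section{Model and Preliminaries}\label{sec:prelims}

An instance consists of a connected graph $G=(V,E)$ on $n$ vertices and a multiset $H$ of nonnegative values $h_1\le\dots\le h_n$, written in binary. An \emph{allocation} is a bijection $\pi:V\to H$, and its envy is
\[
\Envy(\pi,G)=\sum_{uv\in E}|\pi(u)-\pi(v)|.
\]
We write $\delta_G(S)$, or just $\delta(S)$, for the number of edges with exactly one end in $S$.

An allocation amounts to an ordering of $V$ in which the $k$-th vertex receives $h_k$. Let $S_k$ be the set of the first $k$ vertices. An edge pays for the gap from $h_k$ to $h_{k+1}$ exactly when it leaves $S_k$, so
\begin{equation}\label{eq:cuts}
\Envy(\pi,G)=\sum_{k=1}^{n-1}(h_{k+1}-h_k)\,\delta(S_k).
\end{equation}
The \emph{width} of the ordering is $\max_k\delta(S_k)$.

\section{Upper Bounds}\label{sec:upper}

As in \cite{tight}, it suffices to find an ordering of small width.

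\begin{proposition}\label{prop:width}
An ordering of width $w$ gives a $w$-approximate allocation. In particular, every allocation is $|E|$-approximate.
\end{proposition}
\begin{proof}
By \eqref{eq:cuts}, its envy is at most $w(h_n-h_1)$. Since $G$ is connected, \eqref{eq:cuts} also shows that every allocation has envy at least $h_n-h_1$.
\end{proof}

This gives the bounds $O(n^2)$ and $O(n)$ in Table~\ref{table:summary}. The others follow from the usual separator recursion (see, e.g., \cite{lr}) and three standard results.

\begin{fact}\label{fact:sep}
Let $F$ be a connected graph with $k\ge2$ vertices and maximum degree at most $\Delta$. The following can be found in polynomial time.
\begin{enumerate}
\item[(a)] If $F$ is a tree: a vertex whose removal leaves components of at most $k/2$ vertices (folklore; see \cite{chung}).
\item[(b)] If $F$ is planar: $O(\sqrt{k\Delta})$ edges whose removal leaves components of at most $2k/3$ vertices \citep{ddsv}.
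\item[(c)] In general: $O(\tw(F)\log k)$ vertices whose removal leaves components of at most $k/2$ vertices \citep{bghk}.
\end{enumerate}
\end{fact}

\begin{theorem}\label{thm:upper}
In polynomial time, and using only the order of the values, one can achieve ratio $\Delta\log_2 n$ on trees, $O(\sqrt{n\Delta})$ on planar graphs, and $O(\tw(G)\,\Delta\log^2n)$ on all connected graphs.
\end{theorem}
\begin{proof}
Delete the edges given by Fact~\ref{fact:sep}(b), or the edges incident to the vertices given by (a) or (c). Order each resulting component recursively, and concatenate the orderings. A prefix splits at most one component. Hence the width is at most the number of deleted edges plus the largest width of a component.

For trees, there are at most $\log_2n$ levels of recursion, each adding at most $\Delta$. For planar graphs, the total is $\sum_{i\ge0}O(\sqrt{(2/3)^in\Delta})=O(\sqrt{n\Delta})$. In general, there are at most $\log_2n$ levels, each adding $O(\tw(G)\,\Delta\log n)$. Now apply Proposition~\ref{prop:width}.
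\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both of our reductions start from the following NP-complete problem \citep{gj}.

\begin{definition}[\UTP]
Given positive integers $a_1,\dots,a_{3m}$ and $T$ in unary, with $\sum_ia_i=mT$, decide whether the $a_i$ can be divided into $m$ triples, each with sum $T$.
\end{definition}

Adding $2T$ to every $a_i$ and replacing $T$ by $7T$ does not change the answer. We therefore assume throughout that
\begin{equation}\label{eq:large}
a_i>2T/7\quad\text{and}\quad a_i\ge2\qquad\text{for all }i.
\end{equation}

\subsection{Trees, Planar Graphs, and General and Bounded-Degree Graphs}

We say that a graph $F$ on $N$ vertices has \emph{expansion} $\phi>0$ if $\delta_F(X)\ge\phi|X|$ for every vertex set $X$ with $|X|\le N/2$.

\begin{lemma}\label{lem:reduction}
Let $C$ be a positive integer, and let $F_1,\dots,F_{3m}$ be disjoint graphs with expansion $\phi$, where $F_i$ has $Ca_i$ vertices. Connect them into a graph $G$ by adding $3m-1$ edges, and let $H$ contain $CT$ copies of each of $1,\dots,m$. For a YES instance, some allocation has envy less than $3m^2$. For a NO instance, every allocation has envy at least $\phi C$.
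\end{lemma}
\begin{proof}
Given a partition into triples, put the value $j$ on the three graphs of the $j$-th triple. Only the added edges have envy, and each has less than $m$.

Conversely, suppose that $\Envy(\pi,G)<\phi C$. Fix $j\in\{1,\dots,m\}$, and let $X$ be the set of $CT$ vertices with value $j$. Let $I_j$ be the set of indices $i$ such that $X$ contains more than half of $F_i$. Comparing $X$ with the union of these graphs gives
\[
\Bigl|\,CT-\sum_{i\in I_j}Ca_i\Bigr|
\;\le\;\sum_{i=1}^{3m}\min\{|F_i\cap X|,\,|F_i\setminus X|\}
\;\le\;\frac{\delta_G(X)}{\phi}
\;\le\;\frac{\Envy(\pi,G)}{\phi}\;<\;C.
\]
By integrality, $\sum_{i\in I_j}a_i=T$. The sets $I_1,\dots,I_m$ are disjoint and account for the total sum $mT$, so they cover all $3m$ indices. Each has at most three elements by \eqref{eq:large}. Hence they are the required triples.
\end{proof}

It remains to supply gadgets. Three of them are familiar, and the fourth takes the place of the Ramanujan graphs.

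\begin{definition}[Generalized de Bruijn Graph]
For $N\ge2$, consider the digraph on $\mathbb Z_N$ with arcs $x\to2x$ and $x\to2x+1$. The simple graph $D_N$ is obtained by discarding directions, loops and repeated edges.
\end{definition}

As $x$ runs through $0,\dots,N-1$, the numbers $2x$ and $2x+1$ list each of $0,\dots,2N-1$ once. So every vertex has two incoming and two outgoing arcs, and $D_N$ has maximum degree at most $4$. The vertex $0$ carries a loop, so it has at most two neighbors in $D_N$.

\begin{lemma}\label{lem:gadgets}
On $N\ge2$ vertices, the star has expansion $1$, the clique has expansion $N/2$, a rectangular grid with at most $c$ vertices per side has expansion $1/(2c)$, and $D_N$ has expansion $1/(2\lceil\log_2N\rceil)$.
\end{lemma}
\begin{proof}
Let $|X|\le N/2$. In a star, every vertex on the side of the cut without the center contributes a cut edge. In a clique, $\delta(X)=|X|(N-|X|)\ge|X|N/2$.

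For the other two graphs, we choose a walk from $x$ to $y$ for every ordered pair $(x,y)$, so that at most $\ell N$ of the walks use any edge in a given direction. Each walk from $X$ to its complement leaves $X$ along a cut edge, so
\[
|X|N/2\;\le\;|X|(N-|X|)\;\le\;\ell N\,\delta(X).
\]
This gives expansion $1/(2\ell)$.

In the grid, follow the row of $x$ and then the column of $y$. A horizontal edge is used only by walks that start in its row, and a vertical edge only by walks that end in its column. So we may take $\ell=c$.

In $D_N$, let $k=\lceil\log_2N\rceil$. Following $k$ arcs from $x$, we can reach $2^kx+t$ for every $0\le t<2^k$, and hence every $y\in\mathbb Z_N$. Choose any such walk. All in-degrees and out-degrees are $2$, so a given arc occurs in a given position in exactly $2^{k-1}<N$ directed walks of length $k$. There are $k$ positions and no parallel arcs, so we may take $\ell=k$.
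\end{proof}

\begin{theorem}\label{thm:gap}
Let $\eps>0$ be a constant. Unless P = NP, {\GHA} has no polynomial-time $O(n^{\beta-\eps})$-approximation in any of the following cases:
\begin{enumerate}
\item[(i)] $\beta=1$, on trees of depth $2$, and hence on planar graphs;
\item[(ii)] $\beta=2$, on connected graphs;
\item[(iii)] $\beta=1/2$, on connected planar graphs of maximum degree $4$;
\item[(iv)] $\beta=1$, on connected graphs of maximum degree $4$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a positive integer $q$ with $5/(2q+1)<\eps$. Put $M=mT$ and $C=M^{2q}$. We apply Lemma~\ref{lem:reduction}, which produces a graph with $n=CM=M^{2q+1}$ vertices, using the gadgets below. The last column comes from Lemma~\ref{lem:gadgets}, since $1\le a_i\le M$.
\begin{center}
\def\arraystretch{1.25}
\begin{tabular}{llll}
Case & Gadget $F_i$ & Marked vertex & $\phi C$\\
\hline
(i) & star on $Ca_i$ vertices & the center & $C$\\
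(ii) & clique on $Ca_i$ vertices & any & $C^2/2$\\
(iii) & $\sqrt C\times a_i\sqrt C$ grid & a corner & $\sqrt C/(2M)$\\
(iv) & $D_{Ca_i}$ & $0$ & $C/(2\lceil\log_2n\rceil)$
\end{tabular}
\end{center}
In case (i), join the first marked vertex to all the others. In the remaining cases, join the marked vertices in a path. The added edges are bridges, and in (iii) and (iv) a marked vertex has degree at most $2$ in its gadget. So $G$ lies in the required class, and it is built in polynomial time.

Since $\lceil\log_2n\rceil\le(2q+1)M$, in all four cases we have $\phi C=\Omega(C^\beta/M)=\Omega(n^\beta/M^3)$. The ratio between the two bounds of Lemma~\ref{lem:reduction} is therefore
\[
\frac{\phi C}{3m^2}=\Omega(n^\beta/M^5)=\Omega\bigl(n^{\beta-5/(2q+1)}\bigr)=\omega(n^{\beta-\eps}).
\]
Thus, once $M$ exceeds a constant, an $O(n^{\beta-\eps})$-approximation returns envy below $\phi C$ exactly on the YES instances. Smaller instances can be solved by exhaustive search.
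\end{proof}

\subsection{Bounded-Degree Trees}

For each $a_i$, take two full binary trees with $a_i$ leaves each, and join their roots to a new root. (A binary tree is \emph{full} if every non-leaf has two children; any shape will do.) We call the result \emph{leg} $i$. It has $4a_i-1$ vertices, and by \eqref{eq:large} neither child of its root is a leaf.

Now take a path $p_1,\dots,p_{6m}$, called the \emph{spine}. Attach one leg, by an edge to its root, to each of the $3m$ vertices $p_3,p_5,\dots,p_{6m-1}$ and $p_{6m}$; see Figure~\ref{fig:tree}. The resulting tree $G$ has maximum degree $3$. It has $n=6m+mB$ vertices, where $B=4T-3$ is the size of three legs whose numbers sum to $T$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.5pt},xscale=1.15]
\draw (1,0)--(6.4,0) (7.6,0)--(10,0);
\node at (7,0) {$\cdots$};
\foreach \x/\lab in {1/1,2/2,3/3,4/4,5/5,6/6,8/{6m-1},10/{6m}}
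  {\node[v,label=above:{$p_{\lab}$}] at (\x,0) {};}
\foreach \x in {3,5,8,10}{
  \draw (\x,0)--(\x,-0.6);
  \node[v] at (\x,-0.6) {};
  \foreach \dx in {-0.4,0.4}
    {\draw (\x,-0.6)--(\x+\dx,-1)--++(-0.3,-0.6)--++(0.6,0)--++(-0.3,0.6);}
}
\end{tikzpicture}
\caption{The tree $G$. Each of the two triangles of leg $i$ is a full binary tree on $2a_i-1$ vertices.}
\label{fig:tree}
\end{figure}

The next two lemmas identify the cheapest way to grow a set of vertices, first along the spine and then into the legs.

\begin{lemma}\label{lem:spine}
Let $S=\{p_1,\dots,p_{2j}\}$ with $0\le j<3m$, and let $X$ consist of two vertices outside $S$. Then $\delta(S\cup X)\ge\delta(S)+1$, with equality if and only if $X=\{p_{2j+1},p_{2j+2}\}$.
\end{lemma}
\begin{proof}
For $v\notin S$, let $c(v)=\delta(S\cup\{v\})-\delta(S)$. A vertex adjacent to $S$ has degree $3$ and just one neighbor in $S$, so it has $c(v)=1$. Every other vertex has $c(v)=\deg(v)\ge1$.

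Write $X=\{x,y\}$. If $x$ and $y$ are not adjacent, the cut grows by $c(x)+c(y)\ge2$. If they are adjacent, it grows by $c(x)+c(y)-2$. Along the rest of the spine, the values of $c$ read $1,2,3,2,3,\dots,2$. So the first pair gives growth $1$, and every later adjacent pair gives growth $3$. Any other edge $xy$ has an end with $c=3$, and so gives growth at least $2$. That end is the root if $xy$ joins the spine to a leg, and it is a vertex other than a root or a leaf if $xy$ lies inside a leg.
\end{proof}

\begin{lemma}\label{lem:legs}
Let $S$ consist of the spine and some whole legs, and let $X$ consist of $B$ vertices outside $S$. Then $\delta(S\cup X)\ge\delta(S)-3$, with equality if and only if $X$ is the union of three legs.
\end{lemma}
\begin{proof}
By \eqref{eq:large}, three whole legs together with $2a_i$ vertices of a further leg $i$ make more than $(3\cdot4+2)\cdot2T/7-3=B$ vertices. So $X$ cannot contain such a set. In particular, it contains at most three whole legs.

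Count the edge joining a leg to the spine as part of that leg. Each leg outside $S$ contributes one edge to $\delta(S)$. It contributes none to $\delta(S\cup X)$ if it lies in $X$, and at least one otherwise. This proves the inequality. Equality holds exactly when three legs lie in $X$ and every other leg outside $S$ contributes one edge.

If leg $i$ contributes one edge, then its vertices outside $X$ are precisely those below that edge. So either it is disjoint from $X$, or it has at least $2a_i$ vertices in $X$. When three other legs lie in $X$, the first paragraph rules out the second option.
\end{proof}

\begin{theorem}\label{thm:trees}
{\GHA} is NP-hard on trees of maximum degree $3$.
\end{theorem}
\begin{proof}
Let $r=4m-1$, and define sizes $k_1,\dots,k_r$ and targets $d_1,\dots,d_r$ by the following table.
\[
\begin{array}{c|cccc|cccc}
k_j & 2 & 4 & \cdots & 6m & 6m+B & 6m+2B & \cdots & 6m+(m-1)B\\
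\hline
d_j & 1 & 2 & \cdots & 3m & 3m-3 & 3m-6 & \cdots & 3
\end{array}
\]
Set $h_1=0$. Let the gap $h_{k+1}-h_k$ be $n^{r-j}$ if $k=k_j$, and $0$ for all other $k$. These values have $O(m\log n)$ bits. By \eqref{eq:cuts},
\[
\Envy(\pi,G)=\sum_{j=1}^r\delta(S_{k_j})\,n^{r-j}.
\]
A tree has fewer than $n$ edges, so the numbers $\delta(S_{k_j})$ are the base-$n$ digits of the envy. Let $K=\sum_jd_jn^{r-j}$. We claim that envy at most $K$ is attainable exactly on the YES instances.

Given a partition into triples, list the spine in order, and then list the legs one triple after another. The digits are $d_1,\dots,d_r$, so the envy is $K$.

Conversely, suppose that the envy is at most $K$. If the first $j-1$ digits equal their targets, then the $j$-th digit is at most $d_j$. Starting from the empty set, Lemma~\ref{lem:spine} therefore shows by induction that $S_{k_j}=\{p_1,\dots,p_{2j}\}$ and $\delta(S_{k_j})=d_j$ for all $j\le3m$. Lemma~\ref{lem:legs} continues the induction: each of the remaining $m-1$ steps also meets its target exactly, and adds three whole legs. These three legs have $B=4T-3$ vertices, so their numbers sum to $T$. The three numbers left over then sum to $T$ as well.
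\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Complete Binary Trees}\label{sec:complete}

This section is independent of Theorem~\ref{thm:main}. It follows the idea in \cite{tight} of comparing cuts with runs of bits, and saves an additive term by passing to the side of the cut that avoids the root.

\begin{theorem}
On a complete binary tree, allocating the sorted values in in-order is a $3$-approximation.
\end{theorem}
\begin{proof}
Number the vertices $1,\dots,n=2^{k+1}-1$ in in-order. Write integers modulo $2^{k+1}$ using $k+1$ bits, and let $g(i)$ count the pairs of adjacent bits of $i$ that differ. The vertices of height $t\ge1$ are the odd multiples $p$ of $2^t$, and the children of $p$ are $p\pm2^{t-1}$. So exactly one edge between heights $t$ and $t-1$ leaves $\{1,\dots,i\}$ if bits $t$ and $t-1$ of $i$ differ, and none does otherwise. Thus $\delta(\{1,\dots,i\})=g(i)$.

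By \eqref{eq:cuts}, it suffices to show that $g(|S|)\le3\delta(S)$ for every vertex set $S$. Since $g(n-i)=g(i)$, we may assume that the root is not in $S$. Then $|S|$ is a sum of $\delta(S)$ terms of the form $\pm(2^t-1)$. Indeed, for each cut edge, add the size of the subtree below it if its lower end is in $S$, and subtract that size otherwise. Adding $\pm2^t$ flips a block of consecutive bits, so it changes $g$ by at most $2$, and by at most $1$ when $t=0$. Starting from $g(0)=0$, each term therefore raises $g$ by at most $3$.
\end{proof}

\section{Conclusions}

The lower bounds for {\GHA} need only elementary counting, and the problem is hard already on trees of maximum degree $3$. Our tree reduction, like that of \cite{tight}, uses exponentially large values and rules out only exact algorithms. We do not know whether bounded-degree trees remain hard when the values are polynomially bounded integers, or whether they admit a constant-factor approximation.

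\end{document}
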